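# Non-lattices all of whose unbounded representations are quasi-isometric embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Δ be any cocompact lattice in Sp(m,1), m ≥ 2, or in F₄^(−20). We construct infinitely many commensurability classes of finitely generated torsion-free subgroups of (Δ×Δ)⋊ℤ/2 that are not commensurable to lattices and for which every linear representation with non-compact closure is a quasi-isometric embedding. This answers a question of Tsouvalas. The main new ingredient is that every non-elementary hyperbolic group has a non-elementary hyperbolic quotient Q with H₁(Q;ℤ) = H₂(Q;ℤ) = 0.

## 1. Introduction

A *representation* is a homomorphism to some GL_d(ℂ); this includes real representations. It is *bounded* if its image has compact closure. Put

$$\ell(g)=\log\max(\|g\|,\|g^{-1}\|).$$

A representation ρ of a finitely generated group is a *quasi-isometric embedding* if ℓ(ρ(γ)) ≥ ε|γ| − c for some ε, c > 0 and all γ. The linear upper bound is automatic. Since ℓ is comparable to the norm of the Cartan projection, this agrees with [Ts, Definition 2.1].

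We say that a finitely generated group has **property (U)** if every unbounded representation of it is a quasi-isometric embedding. A group is **FAb** if all its finite-index subgroups have finite abelianization.

Throughout, Δ is a cocompact lattice in Sp(m,1), m ≥ 2, or in F₄^(−20). Let σ be the involution exchanging the factors of Δ×Δ. For N ⊲ Δ set

$$P_N=\{(x,y)\in\Delta\times\Delta: xN=yN\},\qquad \Gamma_N=P_N\rtimes\langle\sigma\rangle\ \le\ \Lambda=(\Delta\times\Delta)\rtimes\langle\sigma\rangle .$$

### Previous results

By Corlette's superrigidity theorem [Co], Δ has (U). For non-lattices, the best result I know is due to Tsouvalas [Ts, Theorem 1.1]. If N is infinite and Δ/N is non-elementary hyperbolic, he shows that the following are equivalent for ρ: P_N → SL_d(ℝ):

- each of ρ([N,N]×1) and ρ(1×[N,N]) contains a matrix with an eigenvalue of modulus different from 1;
- ρ is discrete with finite kernel;
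- ρ is a quasi-isometric embedding.

These groups do not have (U). He asks [Ts, Question 1.3] whether some finitely generated group has (U), admits a discrete faithful representation, and is not commensurable to a lattice in a connected semisimple Lie group.

Bass–Lubotzky [BL] and Lubotzky [Lu] constructed superrigid fiber products that are not lattices. Tsouvalas also leaves open whether such groups can be chosen to be quasi-isometrically embedded. He notes that this would require an infinite hyperbolic group without nontrivial finite quotients.

Such hyperbolic groups are now known to exist, by OpenAI's construction [OA] together with Kapovich–Wise [KW]; see Sandhu–Thom [ST]. A homological obstacle remains. The Platonov–Tavgen criterion, on which [BL] rests, requires H₂(Δ/N;ℤ) = 0, and small cancellation does not provide this [BL, (7.1)]. Both [BL] and [Lu] get around it by passing to a possibly infinite central extension. An infinite centre destroys hyperbolicity, so this device is not available here.

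### New results

We answer both questions affirmatively, for every Δ.

**Theorem A.** *There is an infinite family of infinite normal subgroups N ⊲ Δ, with Δ/N non-elementary hyperbolic, such that the groups Γ_N are pairwise non-commensurable and satisfy the following.*

1. *Every unbounded representation of Γ_N is a quasi-isometric embedding. The same holds for some torsion-free finite-index subgroup of Γ_N.*
2. *Γ_N is finitely generated, has a discrete faithful representation, and is not commensurable to a lattice in any connected semisimple Lie group.*
3. *P_N is undistorted and of infinite index in Δ×Δ. The inclusion induces an isomorphism of profinite completions, and every representation of P_N extends uniquely to Δ×Δ.*

The homological obstacle is removed by the next theorem. Write E(Q) for the maximal finite normal subgroup of a hyperbolic group Q.

**Theorem B.** *Every non-elementary hyperbolic group has a non-elementary hyperbolic quotient Q with H₁(Q;ℤ) = H₂(Q;ℤ) = 0. Given n ≥ 1, one can arrange that Q/E(Q) contains an element of order 2n.*

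We also sharpen Tsouvalas's theorem for all N, replacing the eigenvalue condition by unboundedness, and we determine exactly when Γ_N has (U).

**Theorem C.** *Let N ⊲ Δ be infinite, with Δ/N hyperbolic.*

(a) *A representation of P_N is a quasi-isometric embedding if and only if it is unbounded on both [N,N]×1 and 1×[N,N].*

(b) *Let Γ′ ≤ Γ_N be a finite-index subgroup not contained in P_N. Then Γ′ has (U) if and only if P_N is FAb.*

The examples in [Ts, Proposition 4.1] have positive first Betti number, so by (b) adjoining σ to them does not give (U).

Theorems B and C do not use [OA] or [ST]. Property (U) does not pass from Γ_N to its index-two subgroup P_N, and I make no claim about finite presentability.

## 2. Quoted results

We use standard facts about hyperbolic groups. Their torsion elements have bounded order. Infinite-order elements have virtually cyclic centralizers, which are cyclic in the torsion-free case. An infinite normal subgroup of a non-elementary hyperbolic group contains a nonabelian free group.

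**(R) Superrigidity** [Co, GS]. Let Δ′ ≤ Δ have finite index. Then Δ′ is arithmetic and has property (T). Every representation α of Δ′ satisfies:

- **(R1)** If α is unbounded, it is a quasi-isometric embedding. See [Ts, Theorem 2.9 and the subsequent remark].
- **(R2)** The Zariski closure of α(Δ′) has semisimple Lie algebra, possibly zero. If ker α is infinite, then α(Δ′) is finite. See [BL, §2] and [Ka, §8].

**(F) Fiber products.** Let Q = Δ/N.

- **(F1)** If Q is hyperbolic, then P_N is finitely generated and undistorted in Δ×Δ. This is [Ts, Proposition 2.3], deduced from [OS, Theorem 2].
- **(F2)** If Q has no nontrivial finite quotient and H₂(Q;ℤ) = 0, then P_N → Δ×Δ induces an isomorphism of profinite completions [PT], [BL, Theorem 6.3].
- **(F3)** If a homomorphism of finitely generated groups induces an isomorphism of profinite completions, then every representation of the source extends uniquely to the target [Gk], [BL, Theorem 4.2].

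**(H) Hyperbolic quotients.** A subgroup of a hyperbolic group is *suitable* if it is non-elementary and normalizes no nontrivial finite subgroup of the ambient group.

- **(H1)** Any two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient [Ol].
- **(H2)** Let W be hyperbolic, H ≤ W suitable, F ≤ W finite, and t₁,…,t_k ∈ W. There are w₁,…,w_k ∈ H such that W/⟨⟨t₁w₁,…,t_kw_k⟩⟩ is hyperbolic, F injects into it, and the image of H is suitable in it. This is [O2, Theorem 2.4] with peripheral subgroup F; the form of the relators is given in its proof. See [AMO, §3] for this characterization of suitability.
- **(H3)** There is a nontrivial hyperbolic group with no nontrivial finite quotient [OA, KW], [ST, §1]. It is non-elementary, since virtually cyclic groups are residually finite.

A subgroup H ≤ W is *almost malnormal* if H ∩ gHg⁻¹ is finite for every g ∉ H. This relation is transitive. We will use the following observation.

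(∗) *If H is an almost malnormal subgroup of a hyperbolic group, and H is non-elementary hyperbolic with E(H) = 1, then H is suitable.*

Indeed, if H normalizes a finite subgroup F, then a finite-index subgroup of H centralizes F. Almost malnormality gives F ≤ H, so F ≤ E(H) = 1.

## 3. Killing second homology in a hyperbolic overgroup

**Proposition 3.1.** *Every infinite hyperbolic group H is an almost malnormal subgroup of a hyperbolic group A such that:*

1. *the map H₂(H;ℤ) → H₂(A;ℤ) is zero;*
2. *H₂(A;ℚ) = 0;*
3. *A is generated by involutions.*

The construction branches a cube complex over some of its vertices, a device used by Leary [Le]. It is also in the spirit of relative strict hyperbolization [Be].

### The construction

Choose a finite connected simplicial complex L of dimension at most 2 with π₁L = H. After subdivision we may assume that L is flag and has no induced 4-cycle [Dr, PS]. Let V be its vertex set, and put

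$$Y=\bigcup_{\tau}\,[-1,1]^{\tau}\times\{\pm1\}^{V\smallsetminus\tau}\ \subset\ [-1,1]^V ,$$

where τ runs over the simplices of L. This is a finite connected cube complex, and every vertex link is L.

Give each cube the metric of a regular hyperbolic cube with a fixed, sufficiently small side length. Because L is flag without induced 4-cycles, the vertex links are then CAT(1), and Y is locally CAT(−1). See [Gr, 4.2.C] and [Da, Appendix I.6].

The group D = {±1}^V acts on Y by sign changes, simply transitively on vertices. Let o = (1,…,1). For a subgroup B ≤ D put

$$Y_B=Y\smallsetminus B\cdot o .$$

This space is connected because L is connected. Let A_B be the group of all lifts of elements of B to the universal cover Ỹ_B. There is an exact sequence

$$1\to\pi_1Y_B\to A_B\to B\to 1 .$$

In particular A_B is finitely generated. Identifying L with a small sphere about o gives a homomorphism H → π₁Y_B ≤ A_B.

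**Lemma 3.2.** *This homomorphism is injective, its image is almost malnormal, and A_B is hyperbolic.*

*Proof.* **Injectivity.** Let õ be a lift of o to the CAT(−1) universal cover Ỹ of Y. Then Ỹ∖{õ} retracts onto a small sphere about õ: use nearest-point projection outside the small ball and the cone structure inside it. If a loop in L is null-homotopic in Y_B, the null-homotopy lifts to Ỹ∖{õ}. Applying the retraction shows that the loop is null-homotopic in L.

**The branched cover.** The preimage in Ỹ_B of a small punctured ball about a deleted vertex is a disjoint union of copies of L̃×(0,1), where L̃ is the universal cover of L. Complete each copy by adding a cone point, and call the resulting space X.

A cube with some vertices deleted is simply connected, so it lifts to Ỹ_B. Thus X is a cube complex on which A_B acts with finitely many orbits of cubes. It is simply connected, since it is obtained from Ỹ_B by coning off connected subspaces. The old vertices have link L and the new vertices have link L̃.

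Give X the lifted piecewise hyperbolic metric. The link L̃ is locally CAT(1). It contains no isometrically embedded circle of length less than 2π, because such a circle would project to a closed local geodesic of that length in the CAT(1) space L. By [BH, Theorem II.5.4], L̃ is CAT(1). The complex X has finitely many shapes, so the same theorem shows that X is CAT(−1). Its 1-skeleton is quasi-isometric to it, and is therefore a hyperbolic graph.

**Stabilizers.** Since B acts freely on the vertices of Y, vertex stabilizers in A_B lie in the deck group π₁Y_B. Hence old vertices have trivial stabilizers. The new vertices form one A_B-orbit, and their stabilizers are the conjugates of H. Edge stabilizers are finite, because edge midpoints lie in Ỹ_B, where the deck group acts freely.

**Fineness.** We show that an edge e lies in only finitely many embedded circuits of a given length n.

A cover of a flag complex is flag, so X with Euclidean cubes is a CAT(0) cube complex. Hence a circuit γ of length n through e is the mod 2 boundary of a set of at most n² squares. Partition this set by the equivalence relation generated by sharing an edge. Distinct classes have edge-disjoint boundaries, so the boundary of each class is a mod 2 cycle contained in γ. As γ is embedded, the class whose boundary contains e has boundary exactly γ.

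Thus γ lies in the union of the squares that can be reached from e by a chain of at most n² squares, consecutive ones sharing an edge. Every edge of X lies in at most |V| squares, so this union is finite.

**Conclusion.** The group A_B acts on a connected fine hyperbolic graph with finite edge stabilizers and finitely many edge orbits. The infinite vertex stabilizers are the conjugates of H. By Bowditch's definition [Bo], A_B is hyperbolic relative to H. Peripheral subgroups are almost malnormal, and a group that is hyperbolic relative to a hyperbolic subgroup is hyperbolic [O1, Proposition 2.36 and Corollary 2.41]. ∎

We use two choices of B.

**Lemma 3.3.** *If B is trivial, then H₂(H;ℤ) → H₂(A_B;ℤ) is zero.*

*Proof.* We use integer coefficients. By Hopf's theorem H₂(L) → H₂(H) is onto, so it suffices to show that H₂(L) → H₂(Y∖{o}) is zero. Under the excision isomorphism H₃(Y,Y∖{o}) ≅ H₂(L), this map is the boundary map of the pair. It therefore suffices to show that H₃(Y) → H₃(Y,Y∖{o}) is onto.

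Order V. The cellular chain complex of [−1,1]^V is the tensor product of those of its factors. In the factor indexed by v, let e_v be the oriented edge and let d_v = ∂e_v = [1] − [−1]. For a simplex τ of L, let c(τ) be the tensor product with factor e_v for v ∈ τ and d_v for v ∉ τ. This is a chain in Y.

Extend c linearly. The Leibniz rule gives ∂c(τ) = c(∂τ). So if z is a simplicial 2-cycle of L, then c(z) is a 3-cycle of Y. Exactly one cube of c(τ) contains o, namely [−1,1]^τ×{1}^{V∖τ}, and it has coefficient 1. Hence the local class of c(z) at o is ±z. ∎

**Lemma 3.4.** *Let B ≤ D be the index-two subgroup of elements changing an even number of signs. Then H₂(A_B;ℚ) = 0, and A_B is generated by involutions.*

*Proof.* Let C = Y ∩ [0,1]^V, and let C₀ ⊂ C be the set of points with a zero coordinate. Then C is the cone over C₀ with apex o, and C meets every D-orbit exactly once.

A point of C₀ is fixed by a single sign change, so its D-orbit is one B-orbit. A point of C∖C₀ has trivial stabilizer, so its D-orbit splits into two B-orbits. Thus Y/B consists of two copies of C glued along C₀; it is the suspension of C₀. The space Y_B/B is this suspension with one apex removed, so it is contractible.

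The Borel construction Y_B ×_B EB has fundamental group A_B. Since B is finite, it has the rational homology of Y_B/B. By Hopf's theorem, H₂(A_B;ℚ) = 0.

The group A_B acts properly on the simply connected, locally compact space Ỹ_B, with simply connected quotient Y_B/B. By Armstrong's theorem [Ar], A_B is generated by point stabilizers. These meet the deck group trivially, so they embed in the elementary abelian 2-group B. ∎

*Proof of Proposition 3.1.* Apply the construction to H with B trivial, obtaining H ≤ A₁. Apply it again to the infinite hyperbolic group A₁, now with B the even subgroup, obtaining A₁ ≤ A. By Lemma 3.2, A is hyperbolic and H is almost malnormal in A. Lemma 3.3 gives (1), and Lemma 3.4 gives (2) and (3). ∎

## 4. Proof of Theorem B

We want to pass to a quotient of A onto which H surjects. Setting generators of A equal to elements of H would create new second homology. Instead we first make the generators conjugate to an involution of H, and then eliminate the conjugating letters.

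**Step 1: preparation.** By (H1), the given group has a non-elementary hyperbolic quotient in common with Alt(5) ∗ Alt(5). This quotient is perfect. Divide it by its maximal finite normal subgroup and call the result H′.

Let ⟨u⟩ be cyclic of order 2n. By (∗), H′ is suitable in H′ ∗ ⟨u⟩. Apply (H2) with F = ⟨u⟩ and t₁ = u. The resulting group H is generated by the image of H′. So H is a perfect, non-elementary hyperbolic quotient of the given group, E(H) = 1, and u ∈ H has order 2n. Let s = uⁿ, an involution.

**Step 2: a quotient with finite H₂.** Embed H in A as in Proposition 3.1. Choose involutions a₁,…,a_k generating A, and form the multiple HNN extension

$$W=\langle A,\ t_1,\dots,t_k\mid t_i s t_i^{-1}=a_i,\ \ 1\le i\le k\rangle .$$

The edge groups are finite, so W is hyperbolic and A is almost malnormal in W. By (∗), H is suitable in W. The relations show that W is generated by H and t₁,…,t_k.

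We have H₂(A;ℚ) = 0. Also H₁(A;ℚ) = 0, because A is generated by involutions. Finite groups are rationally acyclic, so the Mayer–Vietoris sequence gives

$$H_2(W;\mathbb Q)=0,\qquad H_1(W;\mathbb Q)=\mathbb Q[t_1]\oplus\dots\oplus\mathbb Q[t_k].$$

Apply (H2) to H ≤ W, the elements t_i, and F = ⟨u⟩. We obtain a hyperbolic group

$$Q_0=W/R,\qquad R=\langle\!\langle t_1w_1,\dots,t_kw_k\rangle\!\rangle,\qquad w_i\in H .$$

The natural map φ: H → Q₀ is onto. Its image is suitable, so Q₀ is non-elementary and E(Q₀) = 1. The element φ(u) has order 2n.

Consider the following part of the five-term exact sequence:

$$0=H_2(W;\mathbb Q)\to H_2(Q_0;\mathbb Q)\to (R/[W,R])\otimes\mathbb Q\to H_1(W;\mathbb Q).$$

The third term is spanned by the classes of the k relators t_iw_i. Since H is perfect, these map to the basis [t₁],…,[t_k]. So the last map is injective, and H₂(Q₀;ℚ) = 0. As Q₀ is finitely presented, M := H₂(Q₀;ℤ) is finite.

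**Step 3: removing the finite part.** The perfect group Q₀ has a universal central extension

$$1\to M\to Q\to Q_0\to1,$$

and H₁(Q;ℤ) = H₂(Q;ℤ) = 0; see [BL, (7.2)]. Since M is finite, Q is non-elementary hyperbolic, and Q/E(Q) = Q₀.

It remains to show that Q is a quotient of H. Since H is perfect, H²(H;M) = Hom(H₂(H;ℤ),M). Under this identification, the pullback of the extension along φ corresponds to

$$\varphi_*:H_2(H;\mathbb Z)\to H_2(Q_0;\mathbb Z)=M .$$

The map φ factors through A, so φ_* = 0 by Proposition 3.1(1). Hence φ lifts to a homomorphism φ̃: H → Q. Now Q = M·φ̃(H) with M central, so Q = [Q,Q] ≤ φ̃(H). Thus φ̃ is onto. ∎

## 5. Proof of Theorem C

**Lemma 5.1.** *Let Δ′ ≤ Δ have finite index, and let α: Δ′ → GL_d(ℂ) be unbounded. There are ε, c > 0 such that*

$$\ell(\alpha(x)g)\ge\varepsilon|x|-c$$

*for all x ∈ Δ′ and all g ∈ GL_d(ℂ) centralizing α(Δ′).*

*Proof.* Let 𝒜 be the linear span of α(Δ′), with the Hilbert–Schmidt norm. Let β(x) be conjugation by α(x) on 𝒜.

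An infinite-order element y ∈ Δ′ has an infinite conjugacy class. By (R1), the matrices β(x)α(y^{±1}) = α(xy^{±1}x⁻¹) are not uniformly bounded in norm. So β is unbounded, and by (R1) it is a quasi-isometric embedding.

Conjugation by α(x)g also acts on 𝒜 as β(x). Therefore ℓ(β(x)) ≤ 2ℓ(α(x)g). ∎

Fix N as in Theorem C, and let p₁, p₂ be the projections of Δ×Δ. For a finite-index subgroup P′ ≤ P_N put

$$K_1=P'\cap(N\times1),\qquad K_2=P'\cap(1\times N).$$

These are the kernels of p₂ and p₁ on P′, respectively. They commute, and each contains a nonabelian free group. The groups p_i(P′) have finite index in Δ.

The next lemma adapts an argument of Lubotzky [Lu, Proposition 1.6].

**Lemma 5.2.** *Let ρ be a representation of P′. On some finite-index subgroup P₀ ≤ P′ we can write*

$$\rho(x,y)=\alpha_1(x)\,\alpha_2(y)\,\chi(x,y),$$

*where α_i is a representation of p_i(P₀), χ is a representation of P₀ with abelian image, and the three images commute with one another. Moreover, α_i is unbounded if and only if ρ is unbounded on [K_i,K_i].*

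*Proof.* Let J, J₁, J₂ be the Zariski closures of ρ(P′), ρ(K₁), ρ(K₂), with Lie algebras 𝔧, 𝔧₁, 𝔧₂. The subgroups J₁ and J₂ are normal in J and commute. By (R2), the algebras 𝔧/𝔧₁ and 𝔧/𝔧₂ are semisimple, and J/J₁J₂ is finite.

Hence 𝔧 = 𝔧₁ + 𝔧₂, the ideal 𝔷 = 𝔧₁ ∩ 𝔧₂ is central, and each 𝔧_i/𝔷 is semisimple. Put S_i = [J_i°,J_i°] and Z = (J₁∩J₂)°, where ° denotes the identity component. Then S_i is semisimple, J_i° = S_iZ, and the product map

$$\pi:S_1\times S_2\times Z\to J^\circ$$

is a surjective homomorphism with finite kernel.

The group π⁻¹(ρ(P′) ∩ J°) is finitely generated and linear, hence residually finite. So it has a finite-index subgroup on which π is injective. Therefore, on a finite-index subgroup P₀ ≤ P′, we have ρ = α₁α₂χ for homomorphisms α₁, α₂, χ into S₁, S₂, Z.

Since J_i° = S_iZ, the groups α₂(K₁∩P₀) and α₁(K₂∩P₀) are finite. Using residual finiteness again, shrink P₀ so that both are trivial. Then α_i factors through p_i(P₀).

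For the last assertion take i = 1; the other case is symmetric. The group Z is central in J₁, because Z ≤ J₂. So J₁/S₁ has a central subgroup of finite index, and by Schur's theorem its commutator subgroup is finite. Consequently

$$T=\{\gamma\in[K_1,K_1]\cap P_0:\ \rho(\gamma)\in S_1\}$$

has finite index in [K₁,K₁]. On T, the factor α₂ is trivial and χ takes values in the finite group S₁∩Z. So ρ is unbounded on [K₁,K₁] exactly when α₁ is unbounded on the infinite group p₁(T). By (R1), this holds exactly when α₁ is unbounded. ∎

*Proof of (a).* We prove the statement for every finite-index subgroup P′ ≤ P_N, with the subgroups [K₁,K₁] and [K₂,K₂].

A quasi-isometric embedding is unbounded on every infinite subgroup. Conversely, suppose ρ is unbounded on both [K_i,K_i]. Then both α_i in Lemma 5.2 are unbounded. Applying Lemma 5.1 to each of them gives ε, c > 0 with

$$\ell(\rho(x,y))\ge\varepsilon\max(|x|_\Delta,|y|_\Delta)-c\qquad\text{for all }(x,y)\in P_0 .$$

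By (F1), ρ is a quasi-isometric embedding of P₀, and hence of P′. ∎

*Proof of (b).* Let P′ = Γ′ ∩ P_N.

Suppose P_N is FAb and ρ is an unbounded representation of Γ′. Apply Lemma 5.2 to its restriction to P′. The image of χ is finite, so some α_i is unbounded. Hence ρ is unbounded on one of the groups [K_i,K_i]. Any element of Γ′∖P_N conjugates K₁ to K₂, so ρ is unbounded on both. By the proof of (a), ρ is a quasi-isometric embedding of P′, and hence of Γ′.

Suppose instead that P_N is not FAb. Then some finite-index subgroup of Γ′ maps onto ℤ. Compose this map with an unbounded character of ℤ, and induce to Γ′. The resulting representation is unbounded and has virtually abelian image. Its kernel is infinite, because Γ′ contains a nonabelian free group. So it is not a quasi-isometric embedding. ∎

## 6. Proof of Theorem A

**The subgroups N.** By (H1) and (H3), Δ has a non-elementary hyperbolic quotient with no nontrivial finite quotient. Apply Theorem B to that quotient. For each n ≥ 1 we obtain a non-elementary hyperbolic group Q_n = Δ/N_n such that:

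- Q_n has no nontrivial finite quotient, and hence no proper finite-index subgroup;
- H₂(Q_n;ℤ) = 0;
- Q_n/E(Q_n) has an element of order 2n.

The subgroup N_n is infinite. Otherwise a torsion-free finite-index subgroup of Δ would map isomorphically onto Q_n, and Q_n would be residually finite.

Fix n, and write N, Q, P, Γ for N_n, Q_n, P_N, Γ_N.

We also fix a torsion-free finite-index subgroup Δ₀ ≤ Δ with an epimorphism θ: Δ₀ → ℤ/2. Such a subgroup exists by arithmeticity. Indeed, a finite-index subgroup of Δ embeds in the level-4 congruence subgroup of some GL_r(ℤ), and that congruence subgroup is torsion-free and residually a finite 2-group.

**Part (3).** The index of P in Δ×Δ is |Q| = ∞. The remaining claims are (F1), (F2) and (F3).

**Part (1).** By part (3), each finite-index subgroup of P has the same profinite completion as a finite-index subgroup of Δ×Δ. The latter has finite abelianization by property (T). For finitely generated groups, finiteness of the abelianization is determined by the profinite completion. So P is FAb, and Γ has (U) by Theorem C(b).

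For the torsion-free subgroup, let Λ′ be the kernel of the homomorphism

$$(\Delta_0\times\Delta_0)\rtimes\langle\sigma\rangle\to\mathbb Z/2,\qquad (x,y)\sigma^e\mapsto\theta(x)+\theta(y)+e .$$

If (x,y)σ ∈ Λ′, then θ(xy) ≠ 0, so its square (xy,yx) has infinite order. As Δ₀×Δ₀ is torsion-free, so is Λ′.

The set Λ′∖(Δ×Δ) is nonempty and open in the profinite topology of Λ. By part (3), Γ is dense in that topology. So Γ∩Λ′ is a torsion-free finite-index subgroup of Γ that is not contained in P. It has (U) by Theorem C(b).

**Part (2).** The group Γ is finitely generated by (F1). A discrete faithful representation of Δ in SL_r(ℝ) gives one of Λ in GL_{2r}(ℝ), with σ exchanging the two blocks. Adding the determinant as a further block places it in SL_{2r+1}(ℝ). Its restriction to Γ is discrete and faithful.

Suppose a finite-index subgroup P′ ≤ Γ is isomorphic to a lattice in a connected semisimple Lie group S. We derive a contradiction; compare [Ts, §4]. We may assume P′ ≤ P ∩ (Δ₀×Δ₀), so P′ is torsion-free with trivial centre.

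We use standard facts on lattices from [Ra, Chapter V]. Dividing S first by its compact factors and then by its centre, we may assume that S is adjoint without compact factors. Passing to a finite-index subgroup, we may assume that P′ is a direct product of irreducible lattices.

An irreducible lattice in such a group projects injectively and Zariski densely to each simple factor. So it cannot have two commuting infinite normal subgroups. Since P′ has the subgroups K₁ and K₂, it follows that P′ = M₁×M₂ with both factors nontrivial.

For j = 1,2, the groups p_j(M₁) and p_j(M₂) are commuting normal subgroups of the torsion-free non-elementary hyperbolic group p_j(P′). So one of them is trivial. Neither M_i is killed by both projections. After relabelling, therefore, M₁ ≤ N×1 and M₂ ≤ 1×N. Then P′ ≤ N×N. This is impossible, because P/(N×N) ≅ Q is infinite.

**Commensurability classes.** Let P′ be any finite-index subgroup of P ∩ (Δ₀×Δ₀). If both coordinates of an element of P′ are nontrivial, its centralizer is abelian. If it lies in K₁ or K₂, its centralizer contains the other of these groups and is nonabelian. So K₁K₂ is the subgroup generated by the elements with nonabelian centralizer, and it is determined by the abstract group P′.

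The group P′/K₁K₂ maps to Q with finite kernel. This map is onto, because Q has no proper finite-index subgroup. Dividing P′/K₁K₂ by its maximal finite normal subgroup therefore gives Q/E(Q). Hence Q/E(Q) is an invariant of the abstract commensurability class of Γ.

The group Q_n/E(Q_n) has an element of order 2n, while torsion in a fixed hyperbolic group has bounded order. So each commensurability class contains Γ_{N_n} for only finitely many n. Passing to a subsequence completes the proof. ∎

## References

- [AMO] G. Arzhantseva, A. Minasyan, D. Osin, *The SQ-universality and residual properties of relatively hyperbolic groups*, J. Algebra 315 (2007).
- [Ar] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Cambridge Philos. Soc. 64 (1968).
- [Be] I. Belegradek, *Aspherical manifolds with relatively hyperbolic fundamental groups*, Geom. Dedicata 129 (2007).
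- [BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.
- [BL] H. Bass, A. Lubotzky, *Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture*, Ann. of Math. 151 (2000).
- [Bo] B. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).
- [Co] K. Corlette, *Archimedean superrigidity and hyperbolic geometry*, Ann. of Math. 135 (1992).
- [Da] M. Davis, *The geometry and topology of Coxeter groups*, Princeton University Press, 2008.
- [Dr] A. Dranishnikov, *Boundaries of Coxeter groups and simplicial complexes with given links*, J. Pure Appl. Algebra 137 (1999).
- [Gk] A. Grothendieck, *Représentations linéaires et compactification profinie des groupes discrets*, Manuscripta Math. 2 (1970).
- [Gr] M. Gromov, *Hyperbolic groups*, in Essays in group theory, Springer, 1987.
- [GS] M. Gromov, R. Schoen, *Harmonic maps into singular spaces and p-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992).
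- [Ka] M. Kapovich, *Representations of polygons of finite groups*, Geom. Topol. 9 (2005).
- [KW] I. Kapovich, D. Wise, *The equivalence of some residual properties of word-hyperbolic groups*, J. Algebra 223 (2000).
- [Le] I. Leary, *Uncountably many groups of type FP*, Proc. London Math. Soc. 117 (2018).
- [Lu] A. Lubotzky, *Some more non-arithmetic rigid groups*, Contemp. Math. 387 (2005); arXiv:1105.4785.
- [O1] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).
- [O2] D. Osin, *Small cancellations over relatively hyperbolic groups and embedding theorems*, Ann. of Math. 172 (2010).
- [OA] OpenAI, *A torsion-free hyperbolic group that is not residually finite*, preprint, September 2026, github.com/openai/math.
- [Ol] A. Yu. Olshanskii, *On residualing homomorphisms and G-subgroups of hyperbolic groups*, Internat. J. Algebra Comput. 3 (1993).
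- [OS] A. Yu. Olshanskii, M. Sapir, *Length and area functions on groups and quasi-isometric Higman embeddings*, Internat. J. Algebra Comput. 11 (2001).
- [PS] P. Przytycki, J. Świątkowski, *Flag-no-square triangulations and Gromov boundaries in dimension 3*, Groups Geom. Dyn. 3 (2009).
- [PT] V. Platonov, O. Tavgen, *On Grothendieck's problem on profinite completions of groups*, Soviet Math. Dokl. 33 (1986).
- [Ra] M. S. Raghunathan, *Discrete subgroups of Lie groups*, Springer, 1972.
- [ST] H. Sandhu, A. Thom, *An example of a non-sofic hyperbolic group*, arXiv:2610.24836.
- [Ts] K. Tsouvalas, *Fiber products of rank 1 superrigid lattices and quasi-isometric embeddings*, arXiv:2111.11586.
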